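\documentclass{article}
\usepackage[super]{cite}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\chib}{\underline{\chi}}
\numberwithin{equation}{section}

\title{\bf A covariant singularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many spacetime singularities disappear when the fields are redefined, and it has been suggested that all vacuum singularities do. We examine this question for changes of frame: Weyl rescalings that depend on any finite number of derivatives of the fields and have a local inverse. We characterize these transformations and find a necessary and sufficient condition for a null geodesic to be incomplete in every frame. We then prove, without symmetry assumptions, that weak null singularities with a power-law profile survive every change of frame. For logarithmic profiles in the massless scalar theory, we find the exact number of derivatives needed to remove them.
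\end{abstract}

\section{Introduction}
\label{Sintro}

The theorems of Hawking and Penrose~\cite{HE} establish the geodesic incompleteness of one particular metric. The same theory can be written in terms of many other metrics, whose geodesics may well be complete. This led Casadio, Kamenshchik and Kuntz~\cite{CKK1,CKK2,CKK3} to call a singularity covariant when it persists under field redefinitions, and to test for it with a winding number $\mathcal W$ of the effective action. For the flat Friedmann universe with a massless scalar they found $\mathcal W=0$, and inferred that variables without a Big Bang must exist. They also suggested that every vacuum singularity is an artifact of the variables~\cite{CKK1}. Whether familiar theories have covariant singularities was left open.

Most of the evidence points towards removal. Redefinitions that eliminate particular singularities are known in cosmology~\cite{KPTVV,Wet} and for black holes~\cite{BMR,NYS,DNSW}. In fact, every strongly causal spacetime is conformal to a null complete one~\cite{Clarke}, so the issue is whether the rescaling can be a legitimate change of variables. Existing extensions of the singularity theorems deal with rescalings by a scalar field~\cite{Woolgar,LBR}, or rewrite the hypotheses for a given transformation~\cite{BCLS}. Singular plane waves resist local rescalings for the simple reason that their curvature scalars vanish~\cite{HS}. When a curvature scalar diverges, it can itself be used to build the rescaling. To our knowledge, no singularity of this kind has been shown to remain incomplete under all invertible rescalings with derivatives.

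In this paper, we shall consider every Weyl rescaling that is local, of arbitrary finite order, and locally invertible. We obtain three results:
\begin{itemize}
\item[(i)] A null geodesic is incomplete in every frame if, and only if, the scalar fields are bounded and every conformal invariant of dimension (length)$^{-2}$ is integrable along it (Theorem~\ref{T1}).
\item[(ii)] This condition holds for weak null singularities with a power-law profile (Theorem~\ref{T2}). The hypotheses concern only the intrinsic data on one null hypersurface, require no symmetry, and hold on an open set of such data.
\item[(iii)] The estimate behind (ii) is optimal at every derivative order (Theorem~\ref{T3}).
\end{itemize}
In particular, pure gravity has curvature singularities that no change of frame removes, although the winding number vanishes.

The paper is organized as follows. Section~\ref{Sframe} characterizes the changes of frame, and Sections~\ref{Scrit}, \ref{Snull} and \ref{Ssharp} prove (i), (ii) and (iii). Section~\ref{Sex1} gives an explicit vacuum example obeying Penrose's hypotheses. Section~\ref{Sex2} shows that, in contrast, a single frame removes the Big Bang from an open set of inhomogeneous cosmologies. The scope of the results is discussed in Section~\ref{Sconc}.

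We work in four dimensions, with signature $(-+++)$ and $8\pi G_{\rm N}=1$. The fields are a smooth metric $g$ and a multiplet of scalars $\phi\in\mathbb R^m$, with $m=0$ for pure gravity. Greek indices refer to spacetime, and $A,B,\ldots$ to spacelike two-surfaces. The $k$-jet $J$ of the fields at a point is the list of their values and partial derivatives up to order $k$. The positive constants $c$ and $C$ may change from line to line.

\section{Singularities in Every Frame}

\subsection{Changes of Frame}
\label{Sframe}

A local scalar of order $k$ is a smooth, coordinate-invariant function of the $k$-jet. It is defined for all configurations, on shell or not, and need not be polynomial. A {\em change of frame} of order $k$ is a redefinition
\beq
\tilde g_{\mu\nu}=e^{2w[g,\phi]}\,g_{\mu\nu}\ ,\qquad \tilde\phi=f(\phi)\ ,
\label{frame}
\eeq
with $w$ a local scalar of order $k$ and $f$ a diffeomorphism, which has an inverse of the same form and of some finite order. The case $k=0$ already contains all covariant ultralocal changes of coordinates in configuration space, because the only Lorentz-invariant symmetric tensors are multiples of $g$. Since $f$ does not affect $\tilde g$, we shall take it to be the identity.

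For a constant $\tau$, let $J_\tau$ be the jet of $(e^{2\tau}g,\phi)$. In the coordinates $e^\tau x$, centred at the given point, each derivative acquires a factor $e^{-\tau}$. Hence
\beq
w(J_\tau)\to w_0(\phi)\qquad\mbox{for }\tau\to+\infty\ ,
\label{flat}
\eeq
locally uniformly in $J$, where $w_0$ is the value of $w$ on Minkowski spacetime with constant scalars.

\begin{lemma}
\label{L1}
A local scalar $w$ defines a change of frame if, and only if:
\begin{itemize}
\item[(a)] for every function $\vartheta$, the value $w[e^{2\vartheta}g,\phi](x)$ depends on $\vartheta$ only through $\vartheta(x)$; and
\item[(b)] for every jet $J$, the map $\tau\mapsto\tau+w(J_\tau)$ is an increasing diffeomorphism of $\mathbb R$.
\end{itemize}
\end{lemma}

To prove necessity,\footnote{Invertible rescalings built from conformal invariants are known; see Ref.~\cite{BINTY} and references therein. A symbol argument was used in Ref.~\cite{PLM} to show that $\tilde g=F(R)\,g$ has no local inverse. What we need here is a characterization at all orders.} fix $(g,\phi)$ and let $\tilde w$ define the inverse. The operators
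\beq
T(\vartheta)=\vartheta+w[e^{2\vartheta}g,\phi]\ ,\qquad
S(\vartheta)=\vartheta+\tilde w[e^{2\vartheta}g,\phi]
\eeq
are inverse to each other. Their linearizations at any $\vartheta$ and $T(\vartheta)$ are thus scalar differential operators with $S'\,T'=1$. Suppose $T'$ contains a derivative somewhere. On a smaller open set, $T'$ and $S'$ then have constant orders $r\ge1$ and $r'\ge0$. Their principal symbols are non-zero polynomials, so $S'\,T'$ has order $r+r'\ge1$, a contradiction. Since $\vartheta$ is arbitrary, $T(\vartheta)(x)$ is independent of the derivatives of $\vartheta$, which is (a). The same holds for $S$, so the map in (b) has a smooth inverse. It is increasing by Eq.~\eqref{flat}.

Conversely, let $\tilde w(J)$ be the unique solution $\tau$ of $\tau+w(J_\tau)=0$. This is a local scalar by (b) and the implicit function theorem. By (a), we have $\tilde w[e^{2w}g,\phi]=-w[g,\phi]$ and $w[e^{2\tilde w}g,\phi]=-\tilde w[g,\phi]$, which completes the proof.

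The consequence of invertibility that matters for singularities is the inequality
\beq
w(J_\tau)\ge w(J)-\tau\ ,\qquad \tau\ge0\ ,
\label{mono}
\eeq
which follows from (b). As we show next, it prevents the conformal factor from growing faster than the curvature.

\subsection{Frame-independent Incompleteness}
\label{Scrit}

Null geodesics are the same curves in all frames, and their affine parameters are related by $\d\tilde\lambda=e^{2w}\d\lambda$. We shall say that a null geodesic ray {\em survives to order $k$} if its affine length is finite in every frame of order $k$. An inextendible ray that survives to all orders ends on a covariant singularity, in the sense used in this paper.

A {\em curvature scale} of order $k$ is a continuous, coordinate-invariant function $I\ge0$ of the $k$-jet, smooth where it is positive, such that
\beq
I[e^{2\vartheta}g,\phi]=e^{-2\vartheta}\,I[g,\phi]
\label{scale}
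\eeq
for every function $\vartheta$. Examples are $|C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}|^{1/2}$ and $|\partial_\mu\phi\cdot\partial^\mu\phi|$. Along a null geodesic, $I\,\d\lambda$ is the same in every frame.

\begin{theorem}
\label{T1}
A null geodesic ray $\gamma$ of finite affine length survives to order $k$ if, and only if, $\phi$ is bounded along $\gamma$ and
\beq
\int_\gamma I\,\d\lambda<\infty
\label{crit}
\eeq
for every curvature scale $I$ of order $k$.
\end{theorem}

We first prove sufficiency. Subtracting $w_0(\phi)$ from $w$ preserves (a) and (b), and changes $e^{2w}$ by a bounded factor on $\gamma$. We can therefore assume $w_0=0$. Take a smooth function $\eta\ge0$, with $\eta(x)=0$ for $x\le1/2$ and $\eta(x)=1$ for $x\ge1$, and define
\beq
H(J,\tau)=\int_\tau^\infty(\tau'-\tau)\,\eta\big(w(J_{\tau'})\big)\,\d\tau'\ .
\eeq
By Eq.~\eqref{flat}, the range of integration is locally bounded, so $H$ is smooth. As a function of $\tau$, it is convex, vanishes for large $\tau$, and has negative derivative wherever it is positive. If it vanishes identically, we set $I(J)=0$. Otherwise $H(J,\tau)=1/2$ has a unique solution $\tau_*$, and we set $I(J)=e^{2\tau_*}$.

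The function $I$ is smooth where positive, by the implicit function theorem. It is also continuous at its zeros, since $I(J)<e^{2\tau}$ is equivalent to the open condition $H(J,\tau)<1/2$. Eq.~\eqref{scale} follows from (a) and the identity $H(J_a,\tau)=H(J,\tau+a)$. Thus $I$ is a curvature scale of order $k$.

If $w(J)\ge2$, Eq.~\eqref{mono} gives $\eta(w(J_{\tau'}))=1$ for $w(J)-2\le\tau'\le w(J)-1$. Then $H(J,w(J)-2)\ge1/2$, so that $\tau_*\ge w(J)-2$. In all cases,
\beq
e^{2w}\le e^4\,(1+I)\ .
\eeq
By Eq.~\eqref{crit}, the affine length of $\gamma$ in the new frame is finite.

For necessity, suppose first that $\phi$ is unbounded on $\gamma$. The part of $\gamma$ where $i<|\phi|<i+1$ then has positive affine length for all large integers $i$. Choosing a smooth $w(\phi)$ large enough on each of these shells makes $\int e^{2w}\d\lambda$ diverge.

Suppose next that Eq.~\eqref{crit} fails for some $I$. Since $\gamma$ has finite length, there are numbers $1=a_1<a_2<\ldots\to\infty$ such that the integral of $I$ over $\{a_i<I\le a_{i+1}\}$ is at least $1$. Choose a smooth function $\rho$ on $[0,\infty)$ with $\rho'>0$, $\rho(a_i)=i$ and $\rho(x)=x$ near zero, and put
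\beq
e^{2w}=I/\rho(I)\ ,
\eeq
with the value $1$ at $I=0$. This $w$ is a local scalar and obeys (a). For $I>0$ we have $2\,[\tau+w(J_\tau)]=\log I-\log\rho(e^{-2\tau}I)$, and for $I=0$ we have $w(J_\tau)=0$, so it obeys (b) as well. In this frame the length of $\gamma$ is at least $\sum_i1/(i+1)=\infty$, and the theorem is proved.

\subsection{Weak Null Singularities}
\label{Snull}

Condition~\eqref{crit} involves infinitely many invariants, which depend on derivatives in all directions. We shall now see that the field equations
\beq
R_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi+V(\phi)\,g_{\mu\nu}\ ,\qquad
\Box\phi=\frac{\partial V}{\partial\phi}
\label{eom}
\eeq
reduce it to a condition on a single null hypersurface. Here $V$ is any smooth potential, so vacuum gravity with any cosmological constant is included.

Let $\mathcal N$ be a smooth null hypersurface with coordinates $(s,y^A)$, where $0<s\le1$ and $y$ labels the generators. We restrict $y$ to a closed disc. Let $q_{AB}$ be the induced metric, and write $\d\lambda=e^\sigma\d s$ for an affine parameter. We collect the intrinsic data in $U=(q_{AB},\sigma,\phi)$ and assume that
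\beq
\det q\ge c\ ,\qquad
\big|(s\,\partial_s)^j\,\partial_y^\alpha\,U\big|\le C_{j\alpha}\,\omega(s)
\quad\mbox{for all }j\ge1\mbox{ and all }\alpha\ .
\label{hyp}
\eeq
The {\em profile} $\omega$ is a continuous function with $c\,s\le\omega\le1$ and $\int_0^1\omega\,\d s/s<\infty$.

The data then have a limit at $s=0$, but the tidal curvature $R_{sAsB}$ can grow like $\omega/s^2$. This is the behaviour of the weak null singularities constructed by Ori and Flanagan~\cite{OF} and by Luk~\cite{Luk}.

\begin{theorem}
\label{T2}
Let a solution of Eqs.~\eqref{eom} satisfy Eq.~\eqref{hyp} on $\mathcal N$, and let $k\ge1$. Every curvature scale of order $k$ obeys
\beq
I\le C\,\frac{\omega(s)^{1/k}}{s}
\label{bound}
\eeq
along each generator. The generators therefore survive to order $k$ whenever
\beq
\int_0^1\omega(s)^{1/k}\,\frac{\d s}{s}<\infty\ .
\label{thr}
\eeq
In particular, for $\omega=s^\beta$, with any $0<\beta\le1$, they have finite affine length in every frame of every order.
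\end{theorem}

The proof has two parts. We first estimate all derivatives transverse to $\mathcal N$, using the standard hierarchy of transport equations of the characteristic problem~\cite{Rendall,BDIM}. We then find a magnification under which the fields have bounded jets.

Extend $s$ off $\mathcal N$ so that it is constant on the other null hypersurface through each section $s={\rm const}$. Choose a function $u$ on $\{s=1\}$ that vanishes simply on $\mathcal N$, and extend it so that its level sets are null, with $y^A$ constant along their generators. In a neighbourhood of $\mathcal N=\{u=0\}$, which may shrink as $s\to0$, we obtain
\beq
g=-2\,e^\sigma\,\d u\,\d s+q_{AB}\,(\d y^A+b^A\d u)\,(\d y^B+b^B\d u)\ .
\label{dn}
\eeq
This $\sigma$ differs on $\mathcal N$ from the previous one by a function of $y$, which does not affect Eq.~\eqref{hyp}. Define
\beq
D=\partial_u-\mathcal L_b\ ,\qquad
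\chi=\tfrac12\,\partial_sq\ ,\qquad
\chib=\tfrac12\,Dq\ ,\qquad
\zeta^A=e^{-\sigma}\partial_sb^A\ ,
\eeq
and let $\nabla_A$ and $\Delta$ be the covariant derivative and Laplacian of $q$. We use Eqs.~(27)--(29) of Brady, Droz, Israel and Morsink~\cite{BDIM}, together with the commutator $D\,\partial_s=\partial_sD+\mathcal L_{e^\sigma\zeta}$. They give
\begin{align}
R_{sA}={}&-\tfrac12\big(\partial_s\zeta_A+\tr\chi\,\zeta_A\big)+\nabla^B\chi_{AB}-\partial_A\tr\chi
-\tfrac12\,\partial_A\partial_s\sigma+\tfrac12\,\tr\chi\,\partial_A\sigma\ ,
\label{R1}\\
R_{AB}={}&e^{-\sigma}\Big[2\,\partial_s\chib_{AB}+\tr\chi\,\chib_{AB}+\tr\chib\,\chi_{AB}
-4\,\chi_{(A}{}^{C}\chib_{B)C}+\nabla_{(A}\big(e^\sigma\zeta_{B)}\big)\Big]
\nonumber\\
&+\tfrac12\,{}^{(2)}\!R\,q_{AB}-\tfrac12\,\zeta_A\zeta_B-\nabla_A\nabla_B\sigma-\tfrac12\,\partial_A\sigma\,\partial_B\sigma\ ,
\label{R2}\\
R_{su}-b^AR_{sA}={}&-\partial_s\big(D\sigma+\tr\chib\big)-\chi_{AB}\chib^{AB}-\tfrac12\nabla_A\big(e^\sigma\zeta^A\big)
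\nonumber\\
&-\tfrac12\,e^\sigma\zeta^A\big(\partial_A\sigma+\zeta_A\big)+\tfrac12\,\Delta e^\sigma\ .
\label{R3}
\end{align}
The wave operator is given by
\beq
e^\sigma\Box\phi=-2\,\partial_sD\phi-\tr\chi\,D\phi-\tr\chib\,\partial_s\phi-e^\sigma\zeta^A\partial_A\phi+\nabla^A\big(e^\sigma\partial_A\phi\big)\ .
\label{R4}
\eeq

Set $P=DU$. We insert Eqs.~\eqref{eom}, and use Eq.~\eqref{R2} to eliminate $\partial_s\chib$ from Eq.~\eqref{R3}. The result is
\begin{align}
\partial_s\zeta&=-\tr\chi\,\zeta+F_1(U,\partial_yU)\,\partial_sU+F_2(U)\,\partial_y\partial_sU\ ,
\label{S1}\\
\partial_sb&=e^\sigma\zeta\ ,
\label{S2}\\
\partial_sP&=F_3(U)\,(\partial_sU)\,P+F_4(U,\partial_yU,\partial_y^2U,\zeta,\partial_y\zeta)\ ,
\label{S3}\\
\partial_uU&=P+\mathcal L_bU\ ,
\label{S4}
\end{align}
where the $F_i$ are smooth and indices are suppressed. The essential feature is that no term contains the singular derivative $\partial_s$ more than once.

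Let $\mathcal E$ be the set of smooth functions $f$ on $\mathcal N$ with $(s\partial_s)^j\partial_y^\alpha f=O(\omega)$ for all $j\ge0$ and all $\alpha$. Let $\mathcal B$ be the set of those with $s\partial_sf\in\mathcal E$. Since $\omega/s$ is integrable, the elements of $\mathcal B$ are bounded together with their $y$-derivatives, and have limits at $s=0$. The set $\mathcal B$ is closed under products, under $\partial_y$, and under composition with functions that are smooth on the closure of the range. Moreover,
\beq
\mathcal E\subset\mathcal B\ ,\qquad \mathcal B\cdot\mathcal E\subset\mathcal E\ ,\qquad s\,\mathcal B\subset\mathcal E\ .
\eeq

We shall use one fact about linear systems:
\beq
s\,\partial_sf=M f+F\quad\mbox{with }M,F\in\mathcal E\qquad\Longrightarrow\qquad f\in\mathcal B\ .
\label{ode}
\eeq
Indeed, Gr\"onwall's inequality, applied from $s=1$ with the integrable weight $\omega/s$, bounds $f$. It then bounds each $\partial_y^\alpha f$, by induction on $|\alpha|$. The equation now gives $s\partial_s\partial_y^\alpha f=O(\omega)$, and the remaining bounds follow by applying $s\partial_s$ repeatedly.

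\begin{lemma}
\label{L2}
The restrictions to $\mathcal N$ of $\partial_u^iU$, $\partial_u^i\zeta$, $\partial_u^ib$ and $\partial_u^iP$ belong to $\mathcal B$ for all $i\ge0$.
\end{lemma}

Assume the claim for $U$ when $i\le n$, and for $\zeta$, $b$ and $P$ when $i<n$. For $n=0$ this is just Eq.~\eqref{hyp}. Apply $s\,\partial_u^n$ to Eq.~\eqref{S1}. Each term on the right contains a factor $s\partial_s\partial_y^\alpha\partial_u^iU$ with $i\le n$, which lies in $\mathcal E$. All other factors lie in $\mathcal B$, except for $\partial_u^n\zeta$, which appears linearly. Thus $\partial_u^n\zeta\in\mathcal B$ by Eq.~\eqref{ode}.

Next, Eq.~\eqref{S2} gives $s\partial_s\partial_u^nb\in s\,\mathcal B$, so $\partial_u^nb\in\mathcal B$. We treat Eq.~\eqref{S3} in the same way as Eq.~\eqref{S1}, noting that $s\,\partial_u^nF_4\in s\,\mathcal B$, and find $\partial_u^nP\in\mathcal B$. Finally, Eq.~\eqref{S4} yields $\partial_u^{n+1}U\in\mathcal B$. This closes the induction and proves the lemma.

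We turn to the magnification. Fix the generator $y=0$ and a point $p$ on it with $s=s_0$, and write $\omega_0=\omega(s_0)$. The constants below do not depend on $s_0$.

We first remove the shift at $s=s_0$. Let $y=Y(u,\bar y)$, where $\partial_uY=-b(u,s_0,Y)$ and $Y(0,\bar y)=\bar y$. The metric keeps the form~\eqref{dn}, with $U$ replaced by its pullback and $b$ by the pullback of $b(u,s,\cdot)-b(u,s_0,\cdot)$. The map $Y$ is independent of $s$, and its derivatives at $u=0$ are uniformly bounded by Lemma~\ref{L2}. Let $\partial'$ denote any product of derivatives with respect to $u$ and $\bar y$. By Lemma~\ref{L2} and Eq.~\eqref{S2}, the new fields satisfy at $p$
\beq
\begin{aligned}
&|\partial'U|\le C\ ,&&|\partial_s^j\partial'U|\le C\,\omega_0\,s_0^{-j}&&(j\ge1)\ ,\\
&\partial'b=0\ ,\quad|\partial_s\partial'b|\le C\ ,&&|\partial_s^j\partial'b|\le C\,\omega_0\,s_0^{1-j}&&(j\ge2)\ .
\end{aligned}
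\eeq

Now define
\beq
\ell^2=s_0\,\omega_0^{-1/k}\ ,\qquad s=s_0+\ell^2x^0\ ,\qquad u=x^1\ ,\qquad \bar y^A=\ell\,x^A\ .
\eeq
Since $c\,s_0\le\omega_0\le1$, we have $s_0\le\ell^2\le C$. In these coordinates,
\beq
\ell^{-2}g=-2\,e^\sigma\d x^0\,\d x^1+q_{AB}\,(\d x^A+\ell^{-1}b^A\d x^1)\,(\d x^B+\ell^{-1}b^B\d x^1)\ .
\eeq
Consider the $x$-derivatives of $U$ and $\ell^{-1}b$ at $p$ of total order at most $k$, and let $j$ be the number of $x^0$-derivatives. Each $x^A$-derivative only supplies a bounded factor $\ell$. The derivatives of $U$ are bounded for $j=0$. For $1\le j\le k$ they are at most
\beq
C\,\ell^{2j}\,\omega_0\,s_0^{-j}=C\,\omega_0^{1-j/k}\le C\ .
\eeq
Those of $\ell^{-1}b$ vanish for $j=0$, are at most $C\ell$ for $j=1$, and are at most $C\,\omega_0^{1-j/k}s_0/\ell\le C\ell$ for $2\le j\le k$. The determinant $-e^{2\sigma}\det q$ stays away from zero.

The $k$-jets of $(\ell^{-2}g,\phi)$ at $p$ thus lie in a compact set independent of $s_0$, on which $I$ is bounded. Eq.~\eqref{scale} gives $I[g,\phi](p)\le C\,\ell^{-2}$, which is Eq.~\eqref{bound}. As $\sigma$ and $\phi$ are bounded, the rest of Theorem~\ref{T2} follows from Theorem~\ref{T1}.

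Let us check that the hypothesis~\eqref{hyp} requires no fine tuning within its class of profiles. Take $s$ affine, and write $q=r^2\hat q$ with $\det\hat q=1$. The fields $\hat q$ and $\phi$ are free data on $\mathcal N$, and $r$ is fixed by the Raychaudhuri equation $\partial_s^2r=-Q\,r$, where $Q=\frac18|\partial_s\hat q|_{\hat q}^2+\frac12|\partial_s\phi|^2$. Choose any $\hat q$ and $\phi$ obeying Eq.~\eqref{hyp} with
\beq
\omega=s^\beta\quad(0<\beta\le1)\qquad\mbox{or}\qquad\omega=(1-\log s)^{-p}\quad(p>1)\ .
\label{prof}
\eeq
Then $Q=O(\omega^2/s^2)$ and
\beq
r(s)=r(1)-(1-s)\,\partial_sr(1)-\int_s^1(s'-s)\,Q\,r\,\d s'\ .
\eeq
Since $s\,Q$ is integrable, Gr\"onwall's inequality bounds $r$ and its $y$-derivatives. Both profiles satisfy $s\int_s^1\omega^2\,\d s'/s'^2\le C\omega$, so $s\partial_s\partial_y^\alpha r=O(\omega)$. The equation for $r$ supplies the higher $s$-derivatives, and hence $r\in\mathcal B$.

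The only remaining condition is $\inf r>0$. It is open in the weighted norms of Eq.~\eqref{hyp}, and it holds when the amplitudes and $\partial_sr(1)/r(1)$ are small. Once such data are supplemented by smooth data on $\{s=1\}$ that satisfy the constraints, local existence for the characteristic problem~\cite{Rendall,Luk12,CCT} provides a smooth solution in a one-sided neighbourhood of $\mathcal N$. One-sided derivatives are all that the proof above uses.

\subsection{The Critical Number of Derivatives}
\label{Ssharp}

The exponent $1/k$ in Eq.~\eqref{thr} cannot be improved. This can be seen in the model studied in Ref.~\cite{CKK3}, namely a single scalar with $V=0$.

\begin{theorem}
\label{T3}
In this model, assume Eq.~\eqref{hyp} with $\omega\to0$ and $s/\omega\to0$ as $s\to0$. Suppose that, on some generator, $|s^k\partial_s^k\phi|\ge c\,\omega$ for small $s$ and $\lim_{s\to0}D\phi\ne0$. Then this generator survives to order $k$ if, and only if, Eq.~\eqref{thr} holds.
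\end{theorem}

In view of Theorems~\ref{T1} and \ref{T2}, it suffices to find a curvature scale that saturates Eq.~\eqref{bound}. Define
\beq
X_0=\phi\ ,\qquad X_{j+1}=\partial^\mu\phi\,\partial_\mu X_j+j\,X_j\,\Box\phi\ .
\eeq
Under $g\to e^{2\vartheta}g$ we have $\Box\phi\to e^{-2\vartheta}(\Box\phi+2\,\partial^\mu\phi\,\partial_\mu\vartheta)$. The terms with $\partial\vartheta$ cancel in the recursion, and $X_j\to e^{-2j\vartheta}X_j$ by induction. Therefore $|X_k|^{1/k}$ is a curvature scale of order $k$.

We now understand membership in $\mathcal B$ and $\mathcal E$ to include all $u$-derivatives on $\mathcal N$. Let $\mathcal E_2\subset\mathcal E$ be defined like $\mathcal E$, with $\omega^2+s$ in place of $\omega$. It contains $\mathcal E\cdot\mathcal E$ and $s\,\mathcal B$. Put $a=-e^{-\sigma}D\phi$, which lies in $\mathcal B$ by Lemma~\ref{L2}. Eq.~\eqref{dn} gives
\beq
s\,\partial^\mu\phi\,\partial_\mu=a\,s\,\partial_s+Z\ ,\qquad
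Z=-e^{-\sigma}(s\,\partial_s\phi)\,D+s\,q^{AB}\partial_A\phi\,\partial_B\ .
\eeq
The operator $Z$ involves only $\partial_u$ and $\partial_A$, with coefficients in $\mathcal E$, so it maps $\mathcal E$ into $\mathcal E_2$. We claim that, for $j\ge1$,
\beq
s^jX_j-2\,a^j\,s^j\partial_s^j\phi\in\mathcal E_2\ .
\label{lead}
\eeq
For $j=1$ this follows from $X_1=2\,a\,\partial_s\phi+q^{AB}\partial_A\phi\,\partial_B\phi$. Since $\Box\phi=0$, the recursion reads
\beq
s^{j+1}X_{j+1}=\big[a\,(s\,\partial_s-j)+Z\big]\,(s^jX_j)\ .
\eeq
The inductive step follows from $s\partial_sa\in\mathcal E$ and $(s\partial_s-j)\,s^j\partial_s^j\phi=s^{j+1}\partial_s^{j+1}\phi$. Under our assumptions $\omega^2+s=o(\omega)$, so Eq.~\eqref{lead} yields $|X_k|^{1/k}\ge c\,\omega^{1/k}/s$ for small $s$. This proves the theorem.

Take, for instance, $\partial_s\phi=\varepsilon\,\omega/s$ with $\varepsilon\ne0$ and the logarithmic profile in Eq.~\eqref{prof}. Then $|s^k\partial_s^k\phi|\sim(k-1)!\,|\varepsilon|\,\omega$ for every $k$. By Eq.~\eqref{S3}, the limit of $P$ at $s=0$ is an invertible affine function of its value at $s=1$, which is free. The condition $\lim D\phi\ne0$ is thus generic. For such data, {\em the generator is incomplete in every frame of order $k<p$, and complete in some frame of order $k$ as soon as $k\ge p$.}

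\subsection{\textit{Example: a trapped surface in vacuum}}
\label{Sex1}

Covariant singularities also evolve from smooth and complete Cauchy data. Consider\footnote{This metric belongs to the polarized plane-symmetric class, whose null singularities were studied in Refs.~\cite{Ori,Tomita}. We claim no novelty for the solution itself.}
\beq
g=-2\,e^\sigma\d u\,\d v+t\,\big(e^\psi\d y^2+e^{-\psi}\d z^2\big)\ ,
\label{ex}
\eeq
where $u,v>0$, the coordinates $y$ and $z$ are periodic, and
\beq
t=u+v\ ,\qquad e^\sigma=\frac{\sqrt{u\,v}}{t}\ ,\qquad\psi=2\arctan\sqrt{v/u}\ .
\eeq
For this ansatz the vacuum equations are
\beq
2\,t\,\psi_{,uv}+\psi_{,u}+\psi_{,v}=0\ ,\qquad
2\,\sigma_{,v}=t\,\psi_{,v}^2-\frac1t\ ,\qquad
2\,\sigma_{,uv}=\frac1{t^2}-\psi_{,u}\psi_{,v}\ ,
\eeq
together with the second one for $u\leftrightarrow v$. They are verified by inserting $\psi_{,v}=\sqrt{u/v}\,/t$ and $\psi_{,u}=-\sqrt{v/u}\,/t$.

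In the null tetrad adapted to the coordinates, $\Psi_1=\Psi_3=0$ and $\Psi_2^2=-\Psi_0\Psi_4=e^{-2\sigma}/(4t^4)$. The Kretschmann scalar is thus
\beq
K=16\,\big(3\,\Psi_2^2+\Psi_0\Psi_4\big)=\frac{8}{u\,v\,(u+v)^2}\ .
\eeq
We orient time so that $u$ and $v$ decrease towards the future. Then $K$ diverges along every future-inextendible causal curve.

The $(u,v)$ quadrant is conformal to two-dimensional Minkowski space, and the tori are compact. Any decreasing diffeomorphism $v=h(u)$ of $(0,\infty)$ therefore defines a non-compact spacelike Cauchy surface. Take $v=u^{-1/4}$ for large $u$, and $u=v^{-1/4}$ for large $v$. The length of each end behaves like $\int^\infty u^{-15/16}\,\d u=\infty$, so this surface is complete. The area of the tori is proportional to $u+v$, hence they are all trapped. The hypotheses of Penrose's theorem are satisfied.

On a hypersurface $u={\rm const}$, set $s=v^{3/2}$, so that $\d\lambda\propto\d s/t$. The functions $\log t$ and $\psi$ are smooth in $s^{1/3}$ up to $s=0$, and Eq.~\eqref{hyp} holds with $\omega=s^{1/3}$. The same is true with $u$ and $v$ exchanged. By Theorem~\ref{T2}, {\em every null geodesic normal to the trapped tori is future incomplete in every frame.}

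It is instructive to apply the test of Ref.~\cite{CKK3} to this solution. The Einstein-Hilbert action, with any cutoff, vanishes on it because $R=0$. The cut-off action is also real and single-valued along any loop of smooth metrics, so $\mathcal W=0$. A vanishing action and a vanishing winding number are the facts from which the removability of the Friedmann singularity was inferred. They evidently do not imply removability by a change of frame.

\subsection{\textit{Example: the Big Bang without symmetry}}
\label{Sex2}

The Friedmann singularity of Ref.~\cite{CKK3} can nevertheless be pushed to infinity, as known from explicit rescalings~\cite{Wet}, and one frame does this for all nearby solutions as well. Let $g=-N^2\d t^2+h$ on $(0,1]\times\Sigma$, with $\Sigma$ compact and connected. Assume that, for some $\nu<1$,
\beq
c\le N\le C\ ,\qquad|\partial_th|_h\le\frac Ct\ ,\qquad c\le|t\,\partial_t\phi|\le C\ ,\qquad
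|\d_\Sigma N|_h+|\d_\Sigma\phi|_h\le C\,t^{-\nu}\ .
\eeq
Fournodavlos, Rodnianski and Speck~\cite{FRS} proved these bounds, in constant mean curvature gauge on the three-torus, for all small perturbations of Kasner solutions with a massless scalar and positive exponents. The Friedmann solution is one of these backgrounds.

We claim that $\tilde g=e^{2\phi^2}g=-\tilde N^2\d t^2+\tilde h$ is past causally geodesically complete. For small $t$, $|\phi|$ is comparable to $|\log t|$ and $\phi\,\partial_t\phi\le-c\,|\log t|/t$. Hence
\beq
\partial_t\tilde h=e^{2\phi^2}\big(\partial_th+4\,\phi\,\partial_t\phi\,h\big)
\eeq
is negative definite. A causal geodesic of $\tilde g$ has energy $E=\tilde N\,\d t/\d\tilde\lambda$ and spatial velocity $\pi=\d x/\d\tilde\lambda$, with $|\pi|_{\tilde h}\le E$. The geodesic equation gives
\beq
\frac{\d\log E}{\d t}=-\frac{\partial_t\tilde h(\pi,\pi)}{2E^2}-\frac{\pi^i\partial_i\tilde N}{E}
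\ge-\big|\d_\Sigma N+2\,N\phi\,\d_\Sigma\phi\big|_h\ge-C\,t^{-\nu}\,|\log t|\ .
\eeq
The last expression is integrable, so $E$ is bounded above as $t\to0$. A past-inextendible geodesic approaches $t=0$ because $\Sigma$ is compact. Its affine length $\int\tilde N\,\d t/E$ is then infinite, since $\tilde N\ge c\,e^{c\log^2t}$.

\section{Conclusions}
\label{Sconc}

We have obtained an exact criterion for null incompleteness to persist under changes of frame, and a singularity theorem whose conclusion holds in all frames. The stronger singularities turn out to be the easier ones to remove. At the Big Bang the fields diverge fast enough to supply the required conformal factor. At a weak null singularity with a power-law profile, the curvature can diverge while every curvature scale remains integrable. Invertibility then leaves no factor large enough.

The conditions that define a change of frame are needed. Let $W=C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$. Each of the following makes the null geodesics of Section~\ref{Sex1} complete:
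\begin{itemize}
\item[(i)] $\tilde g=(1+W^2)\,g$, which has no local inverse;
\item[(ii)] $\tilde g=W^2g$, which is singular on Minkowski spacetime;
\item[(iii)] $\tilde g=e^{2\tilde\phi}g$ with $\tilde\phi=\phi+\frac12\log(1+W^2)$, which is invertible but transfers the divergence to an additional scalar.
\end{itemize}
Regular invertible disformal transformations, on the other hand, reduce to changes of frame when the scalars are constant, so they do not remove our vacuum singularities. We have not treated non-local redefinitions. Nor have we decided whether pure gravity admits locally invertible redefinitions that are not conformal.

The natural application is to black hole interiors, where the affine distance to the Cauchy horizon is exponentially small in advanced time. The two profiles in Eq.~\eqref{prof} then correspond, respectively, to the exponential decay found for linear waves with a positive cosmological constant~\cite{HV}, and to the polynomial tails that produce the weak null singularity of perturbed Kerr black holes~\cite{LS}. We have not verified Eq.~\eqref{hyp} in those spacetimes. If it holds there, the singularity is covariant to all orders in the first case. In the second, it is covariant at least up to an order set by the exponent of the tail.

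\begin{thebibliography}{99}
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, {\em The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{CKK1} R.~Casadio, A.~Kamenshchik and I.~Kuntz, {\em Absence of covariant singularities in pure gravity}, arXiv:2008.09387.
\bibitem{CKK2} R.~Casadio, A.~Kamenshchik and I.~Kuntz, {\em Covariant singularities in quantum field theory and quantum gravity}, arXiv:2102.10688.
\bibitem{CKK3} R.~Casadio, A.~Kamenshchik and I.~Kuntz, {\em Covariant singularities: a brief review}, Mod.\ Phys.\ Lett.\ A {\bf 37} (2022) 2230007.
\bibitem{KPTVV} A.~Yu.~Kamenshchik, E.~O.~Pozdeeva, A.~Tronconi, G.~Venturi and S.~Yu.~Vernov, Phys.\ Rev.\ D {\bf 94} (2016) 063510.
\bibitem{Wet} C.~Wetterich, {\em Crossing the Big Bang singularity}, arXiv:2004.04506.
\bibitem{BMR} C.~Bambi, L.~Modesto and L.~Rachwa\l, {\em Spacetime completeness of non-singular black holes in conformal gravity}, arXiv:1611.00865.
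\bibitem{NYS} A.~Naruko, C.-M.~Yoo and M.~Sasaki, {\em Possible resolution of a spacetime singularity with field transformations}, arXiv:1903.10763.
\bibitem{DNSW} G.~Dom\`enech, A.~Naruko, M.~Sasaki and C.~Wetterich, {\em Could the black hole singularity be a field singularity?}, arXiv:1912.02845.
\bibitem{Clarke} C.~J.~S.~Clarke, Proc.\ Camb.\ Phil.\ Soc.\ {\bf 69} (1971) 319.
\bibitem{Woolgar} E.~Woolgar, {\em Scalar-tensor gravitation and the Bakry-\'Emery-Ricci tensor}, arXiv:1302.1893.
\bibitem{LBR} I.~P.~Lobo, A.~B.~Barreto and C.~Romero, {\em Space-time singularities in Weyl manifolds}, arXiv:1506.02180.
\bibitem{BCLS} E.~Bittencourt, G.~G.~Carvalho, I.~P.~Lobo and L.~Santana, {\em On the hypotheses of Penrose's singularity theorem under disformal transformations}, arXiv:2003.08424.
\bibitem{HS} G.~T.~Horowitz and A.~R.~Steif, Phys.\ Rev.\ Lett.\ {\bf 64} (1990) 260.
\bibitem{BINTY} E.~Babichev, K.~Izumi, K.~Noui, N.~Tanahashi and M.~Yamaguchi, {\em Generalisation of conformal-disformal transformations of the metric in scalar-tensor theories}, arXiv:2405.13126.
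\bibitem{PLM} D.~S.~Pereira, F.~S.~N.~Lobo and J.~P.~Mimoso, {\em Differential obstructions to curvature-dependent conformal transformations}, arXiv:2608.13289.
\bibitem{OF} A.~Ori and \'E.~\'E.~Flanagan, {\em How generic are null spacetime singularities?}, arXiv:gr-qc/9508066.
\bibitem{Luk} J.~Luk, {\em Weak null singularities in general relativity}, arXiv:1311.4970.
\bibitem{Rendall} A.~D.~Rendall, Proc.\ R.\ Soc.\ Lond.\ A {\bf 427} (1990) 221.
\bibitem{BDIM} P.~R.~Brady, S.~Droz, W.~Israel and S.~M.~Morsink, {\em Covariant double-null dynamics: (2+2)-splitting of the Einstein equations}, arXiv:gr-qc/9510040.
\bibitem{Luk12} J.~Luk, {\em On the local existence for the characteristic initial value problem in general relativity}, arXiv:1107.0898.
\bibitem{CCT} A.~Cabet, P.~T.~Chru\'sciel and R.~Tagne Wafo, {\em On the characteristic initial value problem for nonlinear symmetric hyperbolic systems, including Einstein equations}, arXiv:1406.3009.
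\bibitem{Ori} A.~Ori, {\em Null weak singularities in plane-symmetric spacetimes}, arXiv:gr-qc/9801086.
\bibitem{Tomita} K.~Tomita, {\em Plane-symmetric vacuum solutions with null singularities for inhomogeneous models and colliding gravitational waves}, arXiv:gr-qc/9807033.
\bibitem{FRS} G.~Fournodavlos, I.~Rodnianski and J.~Speck, {\em Stable Big Bang formation for Einstein's equations: the complete sub-critical regime}, arXiv:2012.05888.
\bibitem{HV} P.~Hintz and A.~Vasy, {\em Analysis of linear waves near the Cauchy horizon of cosmological black holes}, arXiv:1512.08004.
\bibitem{LS} J.~Luk and J.~Sbierski, {\em The formation of a weak null singularity in the interior of generic rotating black holes}, arXiv:2604.04877.
\end{thebibliography}

\end{document}
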